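\documentclass[12pt, reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\inj}{inj}
\DeclareMathOperator{\conj}{conj}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}

\title{On Einstein Four-Manifolds with Large Injectivity Radius}
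\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Einstein four-manifolds with nonnegative sectional curvature have recently
been classified. We prove rigidity theorems that make no assumption on the
sectional curvature. Let $M$ be a complete, orientable four-manifold with
$\Ric=3g$ and $\chi(M)\le3$, or more generally with definite intersection
form. We show that if $\inj(M)\ge\pi/\sqrt5$, then $M$ is the round $S^4$ or
the Fubini--Study $\CP^2$. This fails with $\pi/\sqrt6$ in place of
$\pi/\sqrt5$. As an application, the positivity of the curvature in Cheng's
theorem can be relaxed to $K\ge-1$, provided that there is no stable closed
geodesic of length at most $\pi\sqrt{2/3}$, and this length is optimal. If
$\inj(M)\ge\pi/\sqrt2$, no topological hypothesis is needed. Thus $\CP^2$ has
the second largest injectivity radius among all four-manifolds with $\Ric=3g$.
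\end{abstract}

\section{Introduction}

A metric $g$ is Einstein when its Ricci tensor is a constant multiple of $g$.
We consider complete four-dimensional Einstein metrics with positive constant,
scaled so that $\Ric=3g$. By Myers' theorem the underlying manifold is
compact. The simply connected symmetric examples are the unit sphere $S^4$,
the Fubini--Study $\CP^2$, and the product $S^2\times S^2$ of two spheres of
radius $1/\sqrt3$. Their injectivity radii are $\pi$, $\pi/\sqrt2$ and
$\pi/\sqrt3$. It is natural to ask which geometric conditions single them out.

Most of the known answers concern the sectional curvature $K$. Pinching
theorems were proved by Berger \cite{Berger1961}, Yang \cite{Yang}, Costa
\cite{Costa}, and Cao and Tran \cite{CaoTran}, among others. Gursky and LeBrun
\cite{GurskyLeBrun} characterized $\CP^2$ by $K\ge0$ together with a nonzero
definite intersection form. Cheng \cite{Cheng} showed that $S^4$ and $\CP^2$
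are the only orientable examples with $K>0$ and $\chi\le3$, and Gursky and
Malchiodi \cite{GurskyMalchiodi} independently reached this conclusion for
$2\chi-3|\tau|\le4$. Two preprints of OpenAI then removed the topological
restriction, first for $K>0$ \cite{OpenAI1} and then for $K\ge0$
\cite{OpenAI2}: the universal cover is always one of the three spaces above.
All these arguments depend on bounds for the sectional curvature.

When $M$ is orientable, $\Ric=3g$ and $K>0$, Klingenberg's estimate
\cite{Klingenberg} gives $\inj(M)>\pi/\sqrt3$. We show that this consequence
of positivity, even in a weaker form, is all that Cheng's theorem requires.

\begin{theorem}\label{thm:main}
Let $(M^4,g)$ be a complete, orientable Einstein manifold with $\Ric=3g$.
Suppose that $\chi(M)\le3$, or more generally that the intersection form of
$M$ is definite. If
\[
\inj(M)\ge\frac{\pi}{\sqrt5},
\]
then $(M,g)$ is isometric to the unit sphere $S^4$ or to the Fubini--Study
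$\CP^2$.
\end{theorem}

\begin{remark}\label{rem:sharp}
By definite we mean that $b_2^+=0$ or $b_2^-=0$. Since $b_1(M)=0$, the
condition $\chi(M)\le3$ says that $b_2(M)\le1$, so it is a special case. The
example $S^2\times S^2$ shows that a topological hypothesis is necessary.

The constant $\pi/\sqrt5$ cannot be replaced by $\pi/\sqrt6$. Let $N$ be the
quotient of $S^2\times S^2$ by the map that is antipodal on both factors. This
map preserves the orientation and moves every point a distance
$\pi\sqrt{2/3}$. Hence $N$ is an orientable Einstein manifold with
$\chi(N)=2$, $0\le K\le3$ and $\inj(N)=\pi/\sqrt6$.
\end{remark}

We call a closed geodesic \emph{stable} if its Morse index is zero. In terms
of curvature, Theorem~\ref{thm:main} has the following consequence.

\begin{corollary}\label{cor:main}
Let $(M^4,g)$ be a complete, orientable Einstein manifold with $\Ric=3g$ and
with definite intersection form. Suppose that $K\le5$, which holds in
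particular if
\[
K\ge-1 .
\]
If $M$ has no stable closed geodesic of length at most $\pi\sqrt{2/3}$, then
$(M,g)$ is isometric to the unit sphere $S^4$ or to the Fubini--Study $\CP^2$.
\end{corollary}

If $K>0$, there are no stable closed geodesics at all, by Synge's argument
\cite{Synge}. So Corollary~\ref{cor:main} contains the main theorem of
\cite{Cheng}. The length $\pi\sqrt{2/3}$ cannot be lowered, because it is the
length of the shortest closed geodesics of $N$.

For a larger injectivity radius, the topological hypothesis can be dropped as
well.

\begin{theorem}\label{thm:gap}
Let $(M^4,g)$ be a complete Riemannian manifold with $\Ric\ge3g$ and
\[
\inj(M)\ge\frac{\pi}{\sqrt2}.
\]
Then $M$ is homeomorphic to $S^4$ or isometric to the Fubini--Study $\CP^2$.
If $\Ric=3g$, then $(M,g)$ is isometric to the unit sphere $S^4$ or to the
Fubini--Study $\CP^2$.
\end{theorem}

In particular, a four-manifold with $\Ric=3g$ and $\inj>\pi/\sqrt2$ is round,
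and $\CP^2$ shows that this constant is optimal. The earlier results of this
kind that we know of, which hold in all dimensions, require the injectivity
radius to equal $\pi$ \cite{Green} or to lie within an unspecified distance of
$\pi$ \cite{Bessa,TuschmannWiemeler}.

\begin{remark}
Our theorems do not follow from the classification in \cite{OpenAI1,OpenAI2},
since they allow curvature of both signs, and their proofs do not use it. They
do not contain that classification either. For instance, they say nothing
about indefinite intersection forms when $\inj(M)<\pi/\sqrt2$. We do not know
whether the hypothesis on closed geodesics in Corollary~\ref{cor:main} can be
omitted for simply connected $M$, or whether $\inj(M)>\pi/\sqrt6$ suffices in
Theorem~\ref{thm:main}.
\end{remark}

\textbf{The strategy of the proofs.}
For Theorem~\ref{thm:main} we keep the scheme of \cite{Cheng}, in which a
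lower volume bound is played against the upper bound that comes from the gap
theorem of Gursky and LeBrun (see also \cite{Gursky}). The lower bound in
\cite{Cheng} comes from Hessian comparison and needs $0<K<3$. Berger's
isoembolic inequality $\Vol(M)\ge(\inj(M)/\pi)^4\Vol(S^4)$ \cite{Berger1980}
needs no curvature bound, but for $\chi=2$ it suffices only when
$\inj(M)>3^{-1/4}\pi$, which is larger than $\inj(\CP^2)$.

Instead, we write the volume density as a Fredholm determinant by the
Gelfand--Yaglom formula \cite{GelfandYaglom}. The Einstein condition removes
the linear term, and we bound the rest by a quadratic expression in the Weyl
curvature. We then average over the geodesic flow, as in
\cite{Green,Berger1980}. Only the $L^2$ norm of the Weyl tensor survives, and
it is given by the Gauss--Bonnet--Chern formula. The result is an inequality
between volume, injectivity radius and Euler characteristic
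(Proposition~\ref{prop:volume}). Discrete Jacobi determinants were used for
volume estimates in \cite{OpenAI1}, under the assumption $K>0$.

For Theorem~\ref{thm:gap} we show that every geodesic longer than $\sqrt2\,\pi$
has index at least two, and we apply Morse theory. Index estimates that combine
a lower Ricci bound with an upper bound on $K$ are classical; see Hartman
\cite{Hartman}. Here the upper bound on $K$ is replaced by the trigonometric
identity \eqref{eq:partition}.

\textbf{The organization of the paper.}
Section~\ref{sec:prelim} contains the background material. The volume
estimates are proved in Section~\ref{sec:volume} and the index estimates in
Section~\ref{sec:index}. Section~\ref{sec:proofs} completes the proofs.

\section{Preliminaries}\label{sec:prelim}

Manifolds are connected and have no boundary. For a unit vector $v$, let
$\gamma_v$ be the geodesic with $\dot\gamma_v(0)=v$, and let $R_v=R(\cdot,v)v$
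be the Jacobi operator on $v^\perp$. In a parallel orthonormal frame of
$\dot\gamma_v^\perp$, the operator $R_{\dot\gamma_v(s)}$ becomes a symmetric
$3\times3$ matrix $R(s)$. We define $A=A_v$ by
\begin{equation}\label{eq:Jacobi}
A''+RA=0,\qquad A(0)=0,\qquad A'(0)=\Id .
\end{equation}
The Jacobian of the map $(t,v)\mapsto\exp_p(tv)$ on $(0,\infty)\times S_pM$ is
$|\det A_v(t)|$. We write $\E$ for the mean over the unit tangent bundle with
respect to the Liouville measure, which is invariant under the geodesic flow.

\subsection{Curvature identities on an Einstein four-manifold}

Let $(M^4,g)$ be closed and oriented with $\Ric=3g$, and put
\[
V=\Vol(M,g),\qquad \nu=\frac{V}{\Vol(S^4)}=\frac{3V}{8\pi^2}.
\]
The curvature operator preserves $\Lambda^\pm$ and acts there as $\Id+W^\pm$,
where $W^\pm$ is trace-free. With Hilbert--Schmidt norms, the
Gauss--Bonnet--Chern and signature formulas read \cite{Besse}
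\begin{align}
8\pi^2\chi&=\int_M\left(|W^+|^2+|W^-|^2\right)\dd V+6V,\label{eq:GB}\\
12\pi^2\tau&=\int_M\left(|W^+|^2-|W^-|^2\right)\dd V.\label{eq:sign}
\end{align}
The operator $P_v=R_v-\Id$ is trace-free, and its mean square is determined by
$\chi$ and $\nu$.

\begin{lemma}\label{lem:mean}
We have
\[
m:=\E\,|P_v|^2=\frac{3\chi}{4\nu}-\frac32 .
\]
\end{lemma}

\begin{proof}
The maps $u\mapsto\sqrt2\,(v\wedge u)^\pm$ are isometries from $v^\perp$ onto
$\Lambda^\pm$. Let $W^\pm_v$ be the pullbacks of $W^\pm$ under these maps. Then
$P_v=\frac12(W^+_v+W^-_v)$, so
\[
|P_v|^2=\tfrac14\left(|W^+|^2+|W^-|^2\right)+\tfrac12\langle W_v^+,W_v^-\rangle .
\]
The mean of the last term over $S_pM$ is an $SO(4)$-invariant bilinear form in
$W^+$ and $W^-$. It vanishes, because the trace-free symmetric endomorphisms of
$\Lambda^+$ and of $\Lambda^-$ form inequivalent irreducible representations.
Now \eqref{eq:GB} gives $m=(8\pi^2\chi-6V)/(4V)$.
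\end{proof}

\subsection{The gap theorem of Gursky and LeBrun}

We use the following two results.

\begin{theorem}[Gursky--LeBrun {\cite[Theorem~1]{GurskyLeBrun}}]\label{thm:GL}
Let $(M^4,g)$ be closed and oriented with $\Ric=3g$. If $W^-\not\equiv0$, then
$\int_M|W^-|^2\dd V\ge6V$.
\end{theorem}

\begin{theorem}[Hitchin \cite{Hitchin}, Friedrich--Kurke \cite{FriedrichKurke};
see {\cite[Theorem~13.30]{Besse}}]\label{thm:Hitchin}
Let $(M^4,g)$ be closed and oriented with $\Ric=3g$. If $W^-\equiv0$, then
$(M,g)$ is isometric to the unit sphere $S^4$ or to the Fubini--Study $\CP^2$.
\end{theorem}

Subtracting \eqref{eq:sign} from \eqref{eq:GB} gives
$4\pi^2(2\chi-3\tau)=2\int_M|W^-|^2\dd V+6V$. By Theorem~\ref{thm:GL},
\begin{equation}\label{eq:upper}
W^-\not\equiv0\quad\Longrightarrow\quad\nu\le\frac{2\chi-3\tau}{12}.
\end{equation}

\subsection{Short closed geodesics}

The next lemma is the argument of Klingenberg \cite{Klingenberg} and Synge
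\cite{Synge}, with Ricci curvature in place of sectional curvature. We denote
the conjugate radius by $\conj(M)$.

\begin{lemma}\label{lem:Klingenberg}
Let $(M^4,g)$ be closed and orientable with $\Ric\ge3g$. If
$\inj(M)<\conj(M)$, then $M$ has a stable closed geodesic of length at most
$\pi\sqrt{2/3}$.
\end{lemma}

\begin{proof}
By Klingenberg's lemma there is a closed unit-speed geodesic $\gamma$ of length
$\ell=2\inj(M)$. Suppose that it is not stable. Then it is a $C^1$ limit of
closed curves $\gamma_j$ of length less than $\ell$. Each $\gamma_j$ stays at
distance less than $\inj(M)$ from $\gamma_j(0)$. So it lifts under $\exp$ to a
curve $c_j$ in the ball of radius $\ell/2$ in $T_{\gamma_j(0)}M$, with
$c_j(0)=0$. Since $\ell/2<\conj(M)$, the $c_j$ are uniformly Lipschitz. A
subsequence converges to a lift $c$ of $\gamma$ with $c(0)=0$ and
$|c|\le\ell/2$. But $\exp$ is a local diffeomorphism on the open ball of radius
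$\conj(M)$, so $c(s)=s\dot\gamma(0)$ for $s$ slightly larger than $\ell/2$.
This is a contradiction, and hence $\gamma$ is stable.

As $M$ is orientable, the holonomy of $\gamma$ on $\dot\gamma^\perp$ is a
rotation by an angle $\theta\in[0,\pi]$. Hence there is a periodic orthonormal
frame $Y_1,Y_2,Y_3$ of $\dot\gamma^\perp$ with $Y_1'=0$ and
$|Y_2'|=|Y_3'|=\theta/\ell$. Adding the three second variations gives
$0\le2\theta^2/\ell-3\ell$. Thus $\ell^2\le2\pi^2/3$.
\end{proof}

\section{The volume estimates}\label{sec:volume}

For $0<t<\pi$, let $G_t(s,s')$ be the Green function of $-\frac{d^2}{ds^2}-1$
on $[0,t]$ with Dirichlet conditions. Put
\begin{align}
\Gamma(t)&=\int_0^t\!\!\int_0^tG_t(s,s')^2\dd s\dd s'
=\sum_{j=1}^\infty\left(\frac{j^2\pi^2}{t^2}-1\right)^{-2},\label{eq:Gamma}\\
\beta(t)&=\frac34\int_0^t\sin^3s\dd s=\frac{2-3\cos t+\cos^3t}{4}.\notag
\end{align}
Thus $\beta(t)$ is the fraction of the volume of $S^4$ that lies in a ball of
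radius $t$. We begin with an estimate along a single geodesic.

\begin{lemma}\label{lem:det}
Let $0<t<\pi$, and let $R=\Id+P$, where $P(s)$ is symmetric, trace-free and
smooth on $[0,t]$. Suppose that the solution $A(s)$ of \eqref{eq:Jacobi} is
invertible for $0<s\le t$. Then
\[
\det A(t)\ge\sin^3t\left(1-\int_0^t\!\!\int_0^t
G_t(s,s')^2\tr\bigl(P(s)P(s')\bigr)\dd s\dd s'\right).
\]
\end{lemma}

\begin{proof}
Let $L=-\frac{d^2}{ds^2}-1$ act on $\R^3$-valued functions on $[0,t]$ with
Dirichlet conditions. It is positive, and $L^{-1}$ is of trace class. Hence
$T=L^{-1/2}PL^{-1/2}$ is self-adjoint and of trace class. Its eigenvalues
$\mu_i$ satisfy
\begin{equation}\label{eq:traces}
\begin{split}
\sum_i\mu_i&=\int_0^tG_t(s,s)\tr P(s)\dd s=0,\\
\sum_i\mu_i^2&=\int_0^t\!\!\int_0^tG_t(s,s')^2\tr\bigl(P(s)P(s')\bigr)\dd s\dd s'.
\end{split}
\end{equation}
There are no conjugate points in $(0,t]$, so $L-P>0$. Therefore $\mu_i<1$ for
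all $i$, and $L-zP>0$ for $0\le z\le1$.

We claim that
\begin{equation}\label{eq:GY}
\det A(t)=\sin^3t\,\prod_i(1-\mu_i).
\end{equation}
This is the Gelfand--Yaglom formula, and we include its proof. For
$0\le z\le1$, let $B=B_z$ solve \eqref{eq:Jacobi} with $R=\Id+zP$. It is
invertible on $(0,t]$. Since $B^TB'$ is symmetric, a function $Y=Bc$ satisfies
\begin{equation}\label{eq:reduction}
B^T\bigl(Y''+(\Id+zP)Y\bigr)=(B^TB\,c')'.
\end{equation}
It follows that the kernel of $(L-zP)^{-1}$ is
\[
\mathcal G_z(s,s')=B(s)\left(\int_{\max(s,s')}^t(B^TB)^{-1}\dd\sigma\right)B(s')^T.
\]
Write $\partial_zB=BC$, so that $C=O(s^2)$ and $C'=O(s)$ as $s\to0$.
Differentiating the equation for $B$ in $z$ and using \eqref{eq:reduction}, we
get $(B^TBC')'=-B^TPB$. We integrate twice, take the trace and exchange the
order of integration. This gives
\[
\partial_z\log\det B_z(t)=\tr C(t)
=-\int_0^t\tr\bigl(P(s)\mathcal G_z(s,s)\bigr)\dd s .
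\]
By Mercer's theorem, the last integral equals
\[
\Tr\bigl(P(L-zP)^{-1}\bigr)=\Tr\bigl(T(1-zT)^{-1}\bigr)
=\sum_i\frac{\mu_i}{1-z\mu_i}.
\]
Since $B_0(t)=\sin t\cdot\Id$ and $B_1=A$, integration in $z$ proves
\eqref{eq:GY}.

If $\sum\mu_i^2\ge1$, the lemma holds because $\det A(t)>0$. Otherwise
$|\mu_i|<1$ for all $i$. Using $\sum\mu_i=0$ and $e^\mu\ge1+\mu$, we obtain
\[
\prod_i(1-\mu_i)=\prod_i(1-\mu_i)e^{\mu_i}\ge\prod_i(1-\mu_i^2)
\ge1-\sum_i\mu_i^2 .
\]
The lemma now follows from \eqref{eq:traces} and \eqref{eq:GY}.
\end{proof}

Averaging this estimate gives the main inequality.

\begin{proposition}\label{prop:volume}
Let $(M^4,g)$ be closed and oriented with $\Ric=3g$. If $0<r\le\inj(M)$ and
$r<\pi$, then
\begin{equation}\label{eq:volume}
\nu\ge\beta(r)-\left(\frac{3\chi}{4\nu}-\frac32\right)
\int_0^r\Gamma(t)\beta'(t)\dd t .
\end{equation}
\end{proposition}

\begin{proof}
Along $\gamma_v$ we have
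\[
\tr\bigl(P(s)P(s')\bigr)\le
\tfrac12\left(|P_{\dot\gamma_v(s)}|^2+|P_{\dot\gamma_v(s')}|^2\right).
\]
By the invariance of the Liouville measure, the right-hand side has mean $m$.
So Lemma~\ref{lem:det} gives
$\E\det A_v(t)\ge\sin^3t\,(1-m\Gamma(t))$ for $0<t<r$. Therefore
\[
V\ge\frac1V\int_M\Vol B_r(p)\dd V(p)
=2\pi^2\int_0^r\E\det A_v(t)\dd t
\ge2\pi^2\int_0^r\sin^3t\,\bigl(1-m\Gamma(t)\bigr)\dd t .
\]
Divide by $8\pi^2/3$ and apply Lemma~\ref{lem:mean}.
\end{proof}

We now extract the bounds that we need.

\begin{proposition}\label{prop:floor}
Let $(M^4,g)$ be closed and oriented with $\Ric=3g$ and
$\inj(M)\ge\pi/\sqrt5$. If $2\le\chi\le5$, then
\[
\nu>\frac{6-\chi}{12}.
\]
\end{proposition}

\begin{proof}
On $(0,\pi)$, the function $\Gamma(t)/t^4=\sum_j(j^2\pi^2-t^2)^{-2}$ is
increasing, and $\beta(t)/t^4=\frac34\int_0^1(\sin(tu)/t)^3\dd u$ is
decreasing. So $\Gamma/\beta$ is increasing. If $t_0\le\pi/\sqrt5$ and
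$\Gamma(t_0)\le c\,\beta(t_0)$, then
$\int_0^r\Gamma\beta'\le\frac c2\beta(r)^2$ for $r\le t_0$. With $y=\beta(r)$,
inequality \eqref{eq:volume} yields
\begin{equation}\label{eq:quadratic}
\nu\ge y-\frac c2\,m\,y^2\qquad\text{for all }0<y\le\beta(t_0).
\end{equation}

We use three values of $t_0$. Put $n=\pi^2/t_0^2$. We have
$nj^2-1\ge(n-\frac14)j^2$ for $j\ge2$, and $\sum_{j\ge2}j^{-4}<\frac1{12}$. So
\eqref{eq:Gamma} gives
\[
\Gamma(t_0)<\frac1{(n-1)^2}+\frac1{12\,(n-\frac14)^2}.
\]
Also $0<\cos(\pi/\sqrt5)<\pi/2-\pi/\sqrt5<\frac16$ and
$\cos(2\pi/5)=(\sqrt5-1)/4$. This leads to the following table.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|c|c|c|c}
t_0&n&\Gamma(t_0)<&\beta(t_0)\ge&c&\text{used for}\\ \hline
\pi/\sqrt5&5&1/15&3/8&8/45&\chi=2,3\\
2\pi/5&25/4&0.039&0.275&1/7&\chi=4\\
\pi/3&9&0.017&5/32&1/9&\chi=5
\end{array}
\]
In each row $\chi c<16/27$. Suppose now that $\nu\le(6-\chi)/12$.

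If $\nu\le\frac14$, which is automatic for $\chi\ge3$, then the table shows that
$y=\frac32\nu$ is at most $\beta(t_0)$. Since $m<3\chi/(4\nu)$, inequality
\eqref{eq:quadratic} gives
\[
\nu\ge\nu\left(\frac32-\frac{27}{32}\,\chi c\right)>\nu ,
\]
which is absurd.

There remains the case $\chi=2$ and $\frac14<\nu\le\frac13$. Here
$m=\frac32(\nu^{-1}-1)$. Taking $y=\frac38$ and $c=\frac8{45}$ in
\eqref{eq:quadratic}, we find
\[
\frac38-\frac3{160}\left(\frac1\nu-1\right)-\nu\le0 .
\]
The left-hand side is a concave function of $\nu$. It equals $\frac{11}{160}$
at $\nu=\frac14$ and $\frac1{240}$ at $\nu=\frac13$, so it is positive in
between. This contradiction completes the proof.
\end{proof}

\section{The index estimates}\label{sec:index}

From now on $\rho=\pi/\sqrt2$. Given a smooth family $R(s)$ of symmetric
$3\times3$ matrices on $[0,2\rho]$, we consider the index form
\[
I(Y)=\int_0^{2\rho}\left(|Y'|^2-\langle RY,Y\rangle\right)\dd s,
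\qquad Y\in H=H_0^1([0,2\rho];\R^3).
\]
Let $\lambda_1\le\lambda_2\le\cdots$ be the Dirichlet eigenvalues of
$-\frac{d^2}{ds^2}-R$, and let $\|\cdot\|$ denote the $L^2$ norm of a field.

\begin{proposition}\label{prop:index}
Suppose that $\tr R\ge3$, and that $I(Y)\ge0$ whenever $Y$ is supported in an
interval of length $\rho$. Then the following hold.
\begin{enumerate}
\item[(a)] If $\eta\ge0$ and $\lambda_2\ge-\eta$, then $\lambda_4\le23\eta$.
\item[(b)] We have $\lambda_2\le0$. If $\lambda_2=0$, then $R$ is constant,
with eigenvalues $2,\frac12,\frac12$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $f(s)=\sin(s/\sqrt2)$. For $0\le a\le\rho$, let $h_a(s)=\sin(\sqrt2(s-a))$
on $[a,a+\rho]$ and $h_a=0$ elsewhere. On $[0,\rho]$ consider the positive
measure
\[
\omega=\frac14(\delta_0+\delta_\rho)+\frac{3\sqrt2}{4}\sin(\sqrt2\,a)\dd a ,
\]
which has total mass $2$. We claim that
\begin{equation}\label{eq:partition}
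f(s)^2=\int h_a(s)^2\dd\omega(a),\qquad0\le s\le2\rho .
\end{equation}
Both sides are symmetric about $s=\rho$, so we may assume that
$u=\sqrt2\,s\in[0,\pi]$. The right-hand side is then
\[
\frac14\sin^2u+\frac34\int_0^u\sin^2(u-w)\sin w\dd w
=\frac14\sin^2u+\frac14(1-\cos u)^2=\frac{1-\cos u}{2},
\]
as claimed. We also note that
\[
\int f^2=\rho,\qquad\int(f')^2=\frac\rho2,\qquad
\int h_a^2=\frac\rho2,\qquad\int(h_a')^2=\rho .
\]

Suppose that $\eta\ge0$ and $\lambda_2\ge-\eta$. Then the form
$I_\eta(Y)=I(Y)+\eta\|Y\|^2$ has index at most one. We first find a unit vector
$e\in\R^3$ such that
\begin{equation}\label{eq:He}
I_\eta\ge0\quad\text{on}\quad H_e=\{Y\in H:\ Y(\rho)\perp e\}.
\end{equation}
If $\eta>0$, the hypothesis on $I$ shows that $I_\eta$ is coercive on
$H'=\{Y\in H:Y(\rho)=0\}$. The $I_\eta$-orthogonal complement of $H'$ is
identified with $\R^3$ by evaluation at $\rho$, and $I_\eta$ has index at most
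one on it. We take for $e$ an eigenvector belonging to the lowest eigenvalue of
this form on $\R^3$. If $\eta=0$, we choose such vectors $e_j$ for a sequence
$\eta_j\downarrow0$, with $e_j\to e$. Every $Y\in H_e$ is the limit of the
fields $Y-\langle Y(\rho),e_j\rangle fe_j\in H_{e_j}$, and \eqref{eq:He}
follows.

Complete $e$ to an orthonormal basis $u_1,u_2,e$. By \eqref{eq:partition},
\begin{equation}\label{eq:sum}
I_\eta(fu_1)+I_\eta(fu_2)+\int I_\eta(h_ae)\dd\omega(a)
=3\rho+3\rho\eta-\int_0^{2\rho}f^2\tr R\dd s\le3\rho\eta .
\end{equation}
Every term on the left is nonnegative, by \eqref{eq:He} and the hypothesis on
$I$. The four fields
\[
Y_1=fu_1,\qquad Y_2=fu_2,\qquad Y_3=h_0e,\qquad Y_4=h_\rho e
\]
belong to $H_e$. They are orthogonal in $L^2$, with squared norms
$\rho,\rho,\rho/2,\rho/2$. So $I_\eta$ is nonnegative on their span, and by
\eqref{eq:sum} its trace there is
\[
\sum_{j=1}^4\frac{I_\eta(Y_j)}{\|Y_j\|^2}
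\le\frac8\rho\left(I_\eta(Y_1)+I_\eta(Y_2)
+\tfrac14I_\eta(Y_3)+\tfrac14I_\eta(Y_4)\right)\le24\eta .
\]
The min-max principle gives $\lambda_4+\eta\le24\eta$, which proves (a).

If $\lambda_2\ge0$, we may take $\eta=0$. Then (a) gives $\lambda_2=0$, and
\eqref{eq:sum} gives $I(Y_j)=0$ for each $j$. As $I\ge0$ on $H_e$, each $Y_j$
is $I$-orthogonal to $H_e\supset H'$. So it solves $Y''+RY=0$ on $(0,\rho)$
and on $(\rho,2\rho)$. Hence $Ru_1=\frac12u_1$, $Ru_2=\frac12u_2$ and $Re=2e$
on $[0,2\rho]$. This proves (b).
\end{proof}

Let $(M^4,g)$ be closed with $\Ric\ge3g$ and $\inj(M)\ge\rho$. Every geodesic
segment of length $\rho$ is minimizing, so Proposition~\ref{prop:index} applies
along each $\gamma_v$. We write $\lambda_j(v)$ for the corresponding
eigenvalues.

\begin{proposition}\label{prop:focus}
For such a manifold there are constants $C,\eps_0>0$ with the following
property. If $0<\eps<\eps_0$ and $\gamma_v|_{[0,2\rho-\eps]}$ has index at most
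one, then $\lambda_2(v)\ge-C\eps$, and
\[
|A_v(t)|\le C\eps\qquad\text{for }2\rho-\eps\le t\le2\rho .
\]
\end{proposition}

\begin{proof}
The constants below depend only on bounds for the curvature of $M$ and its
first derivative. Put $\kappa=1-\eps/(2\rho)$. After rescaling the interval,
the hypothesis says that the second Dirichlet eigenvalue of
$-\frac{d^2}{ds^2}-\kappa^2R(\kappa s)$ on $[0,2\rho]$ is nonnegative. Since
$|\kappa^2R(\kappa s)-R(s)|\le C\eps$, we get $\lambda_2(v)\ge-C\eps$. By
Proposition~\ref{prop:index}(a), $|\lambda_j(v)|\le C\eps$ for $j=2,3,4$.

Let $\mathcal E$ be the three-dimensional space spanned by the corresponding
eigenfunctions. For $Y\in\mathcal E$ we have $\|Y''+RY\|\le C\eps\|Y\|$. The
Jacobi field $J(s)=A_v(s)Y'(0)$ has the same initial data as $Y$, so Gronwall's
inequality gives
\[
\sup_{[0,2\rho]}|Y-J|\le C\eps\|Y\| .
\]
For small $\eps$ this implies $\|Y\|\le2\|J\|\le C|Y'(0)|$. Thus
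$Y\mapsto Y'(0)$ maps $\mathcal E$ isomorphically onto $\R^3$. As $Y(2\rho)=0$,
\[
|A_v(2\rho)Y'(0)|=|J(2\rho)-Y(2\rho)|\le C\eps|Y'(0)| .
\]
Hence $|A_v(2\rho)|\le C\eps$. The proposition follows, because $A_v'$ is
uniformly bounded on $[0,2\rho]$.
\end{proof}

\section{Proofs of Theorem \ref{thm:main}, Corollary \ref{cor:main} and
Theorem \ref{thm:gap}}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Myers' theorem, $M$ is closed and $b_1(M)=0$. Choose the orientation so that
$b_2^-=0$. Then $\tau=b_2=\chi-2\ge0$, and so $2\chi-3\tau=6-\chi$.

Suppose that $W^-\not\equiv0$. By \eqref{eq:upper},
\[
0<\nu\le\frac{6-\chi}{12}.
\]
In particular $2\le\chi\le5$, and this contradicts
Proposition~\ref{prop:floor}. Hence $W^-\equiv0$, and
Theorem~\ref{thm:Hitchin} applies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
The curvatures of three mutually perpendicular planes through a unit vector
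add up to $3$, so $K\ge-1$ implies $K\le5$. By Rauch's comparison theorem,
$K\le5$ gives $\conj(M)\ge\pi/\sqrt5$. By Lemma~\ref{lem:Klingenberg} and the
hypothesis on closed geodesics, $\inj(M)=\conj(M)$. Now apply
Theorem~\ref{thm:main}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
By Myers' theorem, $M$ is closed and its universal cover has diameter at most
$\pi$. If $M$ were not simply connected, it would therefore contain a
nontrivial geodesic loop of length at most $\pi<2\inj(M)$, which is impossible.
So $M$ is simply connected, and $\pi_2(M)=H_2(M;\mathbb Z)$. There are two
cases.

\subsection*{Case 1: $\pi_2(M)=0$}
Then $M$ is a homotopy sphere, and it is homeomorphic to $S^4$ by Freedman's
theorem \cite{Freedman}. If $\Ric=3g$, it is the unit sphere by
Theorem~\ref{thm:main}, since $\chi=2$ and $\rho>\pi/\sqrt5$.

\subsection*{Case 2: $\pi_2(M)\ne0$}
Fix $p\in M$ and a small $\eps>0$. By Sard's theorem, almost every
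$q\in B_\eps(p)$ is a regular value of $\exp_p$. For such $q$, the space of
paths from $p$ to $q$ has the homotopy type of a CW complex with one cell of
dimension $k$ for each geodesic of index $k$ \cite[Theorem~17.3]{Milnor}. Its
fundamental group is $\pi_2(M)\ne0$. So there is a geodesic $\gamma_v|_{[0,t]}$
of index one from $p$ to $q$.

This geodesic is not minimizing, so $t>\rho$. Since
$d(p,\gamma_v(\rho))=\rho$, the triangle inequality gives
$t-\rho\ge\rho-\eps$. On the other hand, $\lambda_2(v)\le0$ by
Proposition~\ref{prop:index}(b). By the Morse index theorem, $\gamma_v$ has at
least two conjugate points in $(0,2\rho]$, counted with multiplicity. Hence
\[
2\rho-\eps\le t\le2\rho .
\]

Let $Z_\eps\subset S_pM$ be the closed set of those $v$ for which
$\gamma_v|_{[0,2\rho-\eps]}$ has index at most one. We have shown that almost
every point of $B_\eps(p)$ has the form $\exp_p(tv)$ with $v\in Z_\eps$ and
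$2\rho-\eps\le t\le2\rho$. The area formula and Proposition~\ref{prop:focus}
give
\[
\Vol B_\eps(p)\le\int_{Z_\eps}\int_{2\rho-\eps}^{2\rho}|\det A_v(t)|\dd t\dd v
\le C^3\eps^4\,|Z_\eps| .
\]
The left-hand side is asymptotic to $\pi^2\eps^4/2$, and the sets $Z_\eps$
decrease as $\eps\downarrow0$. So their intersection $Z$ has positive measure
in $S_pM$.

For $v\in Z$, Proposition~\ref{prop:focus} gives $\lambda_2(v)\ge0$. By
Proposition~\ref{prop:index}(b), the matrix $R(s)$ is then constant with trace
$3$. In particular,
\[
\Ric(v,v)=3|v|^2,\qquad(\nabla_vR)(\cdot,v)v=0 .
\]
These are homogeneous polynomial equations in $v$ that hold on a subset of
$S_pM$ of positive measure. They therefore hold on all of $T_pM$.

As $p$ was arbitrary, $\Ric=3g$ and the Jacobi operator is parallel along every
geodesic. Hence $A_v(-t)=-A_v(t)$, and the geodesic symmetries are local
isometries. Thus $M$ is a simply connected symmetric space of dimension four
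with $\Ric=3g$, that is, $S^4$, $\CP^2$ or $S^2\times S^2$. The sphere has
$\pi_2=0$, and the product has injectivity radius $\pi/\sqrt3<\rho$. Therefore
$(M,g)$ is the Fubini--Study $\CP^2$.
\end{proof}

\end{document}
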